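\documentclass{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\F{\mathbb F}
\newcommand\mm{\mathbf M}
\newcommand\xx{\mathsf x}
\newcommand\yy{\mathsf y}
\newcommand\oo{\mathsf o}

\begin{document}
\title{The order and orbit problems for reversible and bireversible automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that finiteness of orbits is undecidable for bireversible
  automata. It follows that anti-tori cannot be recognized: in some
  cocompact lattice of a product of two trees, one cannot decide whether
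  two elements have commuting powers. We also prove that every automata
  group embeds in a group generated by a reversible automaton, so that the
  order problem is undecidable in such groups.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ and $S$ be finite sets, of \emph{letters} and of \emph{states}. A
\emph{transducer} is a map $\Phi\colon A\times S\to S\times A$. Its states
act on finite and infinite words over $A$ by the rule
\begin{equation}\label{eq:action}
  (a v)^s=a'\,v^{s'}\qquad\text{if }\Phi(a,s)=(s',a').
\end{equation}
We always require that $a\mapsto a'$ be a permutation for every $s$. The
states then generate a group $\langle\Phi\rangle$, called an \emph{automata
group}. The transducer is \emph{reversible} if $s\mapsto s'$ is a
permutation for every $a$. It is \emph{bireversible} if, in addition, $\Phi$
is a bijection.

Gillibert~\cite{gillibert} and Bartholdi and Mitrofanov~\cite{bm} showed that
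the order of an element of an automata group cannot be computed.
By~\cite[Theorem~B$'$]{bm}, neither can the size of the orbit of a constant
sequence under a state. The transducers in~\cite{bm} compute by erasing: to
update a counter, they send some of their states to the identity. A reversible
transducer never merges two states, and~\cite[\S4]{bm} singles out the
reversible and bireversible transducers as classes in which undecidability
might disappear.

Our main result is that the orbit problem is undecidable even in the smaller
of these two classes.

\begin{mainthm}\label{thm:orbit}
  No algorithm decides, given a bireversible transducer
  $\Phi\colon A\times S\to S\times A$, a letter $a\in A$ and a state $s\in S$,
  whether the orbit of $a^\infty$ under $\langle s\rangle$ is finite.
\end{mainthm}

\noindent The transducer and the state may be fixed, if the sequence is
allowed to be periodic:
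\setcounter{mainthm}{0}\renewcommand\themainthm{\Alph{mainthm}$'$}
\begin{mainthm}\label{thm:uniform}
  There are a bireversible transducer, a state $s$ and letters $a,b$ such that
  \[\{k\in\N\mid(ab^k)^\infty\text{ has a finite orbit under }\langle s\rangle\}\]
  is not recursive.
\end{mainthm}
\renewcommand\themainthm{\Alph{mainthm}}

\subsection{Square complexes}\label{ss:squares}
Draw each equality $\Phi(a,s)=(s',a')$ as a square with $a,s,a',s'$ on its
bottom, right, top and left sides; so $as=s'a'$ is read around it. The
transducer is bireversible exactly when labels on any two adjacent sides
belong to a unique square. In that case the squares form a one-vertex
\emph{complete square complex}, with fundamental group
\[\Gamma_\Phi=\langle A\sqcup S\mid as=s'a'\text{ whenever }\Phi(a,s)=(s',a')\rangle.\]
Its universal cover is a product of two regular trees, and $\Gamma_\Phi$ is a
torsion-free cocompact lattice in the product of their automorphism groups.
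The sets $A$ and $S$ generate free subgroups $F_A$ and $F_S$, and every element
of $\Gamma_\Phi$ is uniquely a product $wu$ with $w\in F_S$ and $u\in F_A$.
See~\cite{glasner-mozes,wise} for these facts.

The axes of non-trivial elements $u\in F_A$ and $w\in F_S$ span a flat plane.
This plane is periodic if some non-trivial powers of $u$ and $w$ commute.
Otherwise it is an \emph{anti-torus}, in the terminology of
Wise~\cite{wise}. The two cases cannot be told apart:

\begin{mainthm}\label{thm:lattice}
  There is a torsion-free cocompact lattice $\Gamma$ in the product of the
  automorphism groups of two regular trees, with elements $a,b,s\in\Gamma$,
  such that
  \[\{k\in\N\mid\text{some non-trivial powers of $ab^k$ and $s$ commute}\}\]
  is not recursive. Moreover, no algorithm decides, given
  $g,g_1,\dots,g_4\in\Gamma$, whether $g=g_1^{i_1}g_2^{i_2}g_3^{i_3}g_4^{i_4}$
  has a solution in $\N^4$.
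\end{mainthm}

The group $\Gamma$ is CAT(0) and biautomatic~\cite{niblo-reeves}, so its word
and conjugacy problems are solvable. The last problem in the theorem is a case
of the \emph{knapsack problem}, which is decidable in hyperbolic
groups~\cite{mnu} and in virtually special groups~\cite{lohrey-zetzsche}. Thus
the latter result does not extend to all fundamental groups of compact
non-positively curved cube complexes, even in dimension two.

\subsection{Reversible transducers}
As far as subgroups are concerned, reversibility turns out to be no
restriction.

\begin{mainthm}\label{thm:embed}
  Every automata group embeds in the group of a reversible transducer.
  More precisely, from a transducer $\Phi\colon A\times S\to S\times A$ one can
  compute a reversible transducer $\Psi$ on $\#A+1$ letters, and states
  $\alpha_s,\beta_s$ of $\Psi$ for all $s\in S$, such that
  $s\mapsto\alpha_s^{-1}\beta_s$ defines an embedding
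  $\langle\Phi\rangle\to\langle\Psi\rangle$.
\end{mainthm}

Combined with~\cite[Theorems~B and~B$''$]{bm}, this answers the question on
reversible automata in~\cite[\S4]{bm}:

\begin{cor}\label{cor:order}
  No algorithm decides, given a reversible transducer and two of its states
  $\alpha,\beta$, whether $\alpha^{-1}\beta$ has finite order. There is a single
  reversible transducer whose group has unsolvable order problem.
\end{cor}

We do not settle the order problem for bireversible transducers;
\S\ref{sec:outlook} says where our method stops.

\subsection{Sketch of proofs}
The transducer behind Theorem~\ref{thm:orbit} is very simple. Its letters are
tuples, so a sequence consists of several parallel tracks. The states permute
the alphabet letter by letter, or add to one track the partial sums modulo $2$
of another. We call these operations \emph{gates}.

One track, which is never modified, describes a configuration of a Minsky
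machine. Partial sums suffice to pick out a subsequence on which the next
configuration can be read. This takes the place of erasure: the other
positions stay where they are, and are ignored.

We then find a product $W$ of $N$ gates such that $W^N$ acts on that
subsequence as $W$ does on the whole sequence. Some of the ignored positions
hold a clock, and at each step $W$ applies to the subsequence the gate that the
clock designates. The clock runs through a spelling of $W$ itself. This is not
circular, because the spelling depends neither on the size of the clock nor on
the program written on it.

Each step of the machine therefore multiplies the size of the orbit by $N$.
Nested subsequences all share the same five working tracks. This is possible
because intermediate results are added to a track and later removed, whatever
that track contained.

Theorem~\ref{thm:embed} is easier, and independent of the rest. We make the
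diagram of the transducer Eulerian, and factor each state through a suitable
colouring of the edges.

\subsection{Tilings}
The squares of \S\ref{ss:squares} are Wang tiles. For a bireversible
transducer, the tileset is deterministic and complete from each of the four
corners, so any colouring of the two axes extends uniquely to a quadrant.
Theorem~\ref{thm:orbit} and Lemma~\ref{lem:torus} say that one cannot decide,
for such a tileset, whether the tiling determined by two monochromatic axes is
doubly periodic. In particular, when it is, its periods admit no computable
bound in terms of the number of tiles.

\subsection{History}
Bireversible automata were introduced by Macedo\'nska, Nekrashevych and
Sushchansky~\cite{mns}, and were related to square complexes by Glasner and
Mozes~\cite{glasner-mozes}. Wise~\cite{wise} used an anti-torus to construct a
non-positively curved square complex whose group is not residually finite.
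Further anti-tori were found by Rattaggi~\cite{rattaggi}, Bondarenko and
Kivva~\cite{bondarenko-kivva}, and Caprace and Vast~\cite{caprace-vast}.

The closest undecidability result that we know is
Lukkarila's~\cite{lukkarila}, on the existence of tilings by tilesets that are
deterministic from all four corners. It runs a computation over the aperiodic
tiling of Kari and Papasoglu~\cite{kari-papasoglu}. That background is
aperiodic whatever the computation does. For our problem the hierarchy must
grow out of constant axes, and must stop growing when the machine halts.

Earlier results on torsion in reversible automata suggested rigidity. For
instance, Godin, Klimann and Picantin~\cite{gkp} showed that a reversible
transducer without bireversible component generates a torsion-free semigroup.
By Theorem~\ref{thm:embed}, the group of a reversible transducer may
nevertheless contain the Grigorchuk group.

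We borrow three ideas. Counters are stored as numbers of letters in a block,
as in~\cite{bm}. Self-simulation goes back to G\'acs~\cite{gacs} for cellular
automata, and to Durand, Romashchenko and Shen~\cite{drs} for tilings.
Lemma~\ref{lem:express} is the method of Ben-Or and Cleve~\cite{benor-cleve}
for evaluating formulas with three registers, with partial sums as an extra
operation.

\section{Bireversible transducers and Minsky machines}
Maps act on the right, so products are performed from left to right. Positions
in a sequence are numbered by $\N=\{0,1,\dots\}$.

\begin{defn}
  A \emph{Minsky machine} $\mm$ has a finite set $Q$ of states, among them
  $q_*$ and $q_\dagger$. Its \emph{configurations} are the triples
  $(q,m,n)\in Q\times\N\times\N$. If $q=q_\dagger$, the machine has
  \emph{halted}. Otherwise the next configuration is $(q',m+\delta,n+\eta)$,
  where $q'\in Q$ and $\delta,\eta\in\{-1,0,1\}$ depend only on $q$ and on which
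  of $m,n$ vanish. A vanishing counter is never decremented.
\end{defn}

\begin{prop}[\cite{minsky}]\label{prop:minsky}
  There is a Minsky machine for which the set of $n\in\N$ such that the run
  from $(q_*,0,n)$ halts is not recursive.\qed
\end{prop}

We fix such a machine, and put $E=Q\sqcup\{\xx,\yy,\oo\}$.

\subsection{Gates}
The construction has two parameters: an integer $L\ge1$, and a function
$\pi\colon\Z/L\to\F_2$ called the \emph{program}. They will be chosen in
\S\ref{ss:self}. The alphabet is
\[A=E\times\F_2^5\times\Z/L.\]
We write an element of $A^\N$ as $(e,r_1,\dots,r_5,c)$. We call $e\in E^\N$ the
\emph{environment}, the $r_i\in\F_2^\N$ the \emph{registers}, and
$c\in(\Z/L)^\N$ the \emph{clock track}. For $f\in\F_2^\N$ put
\[(Jf)(p)=\sum_{p'<p}f(p').\]

\begin{defn}
  A \emph{term} is a formal expression built from the symbols $r_1,\dots,r_5$,
  $P$, and $[\varepsilon]$ for $\varepsilon\in E$, by means of sums, products
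  and $J$.
\end{defn}

Given an element of $A^\N$, a term takes a value in $\F_2^\N$. The symbol
$[\varepsilon]$ is the indicator of the positions where $e$ equals
$\varepsilon$, the symbol $P$ is the sequence $\pi\circ c$, and sums and
products are pointwise. Since $1=\sum_\varepsilon[\varepsilon]$, every Boolean
function of terms is given by a term.

Consider the involutions $\iota_0(z)=-z$ and $\iota_1(z)=1-z$ of $\Z/L$. For a
term $t$, we define the following maps from $A^\N$ to itself:
\begin{itemize}
\item $X_i(t)$ adds the value of $t$ to the register $r_i$;
\item $C_\iota(t)$, for $\iota\in\{\iota_0,\iota_1\}$, applies $\iota$ to the
  clock track at the positions where $t$ has value $1$.
\end{itemize}
The \emph{gates} are the maps
\begin{equation}\label{eq:gates}
  X_i([\varepsilon]),\quad X_i(P),\quad X_i(r_j),\quad X_i(r_jr_k),\quad
  X_i(Jr_j),\quad C_\iota(r_i),
\end{equation}
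for $i,j,k$ distinct, $\varepsilon\in E$ and $\iota\in\{\iota_0,\iota_1\}$. All
of them are involutions. We list the expressions~\eqref{eq:gates} as
$\gamma_0,\dots,\gamma_{K-1}$. This list does not depend on $L$ or $\pi$.

\begin{lem}\label{lem:birev}
  There is a bireversible transducer over $A$ having all gates among its states.
\end{lem}
\begin{proof}
  A gate other than $X_i(Jr_j)$ applies one permutation of $A$ at every
  position, so it is given by a one-state transducer, which is bireversible.

  For $X_i(Jr_j)$, take the stateset $\F_2$ and the initial state $0$. In state
  $\sigma$, the transducer adds $\sigma$ to the coordinate $r_i$ of the letter,
  and moves to state $\sigma+r_j$. The coordinate $r_j$ is the same in the input
  and output letters. Hence either letter together with either state
  determines the remaining two, and the transducer is bireversible. Now take
  the disjoint union of these transducers.
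\end{proof}

Say that a map, defined for all $L$ and $\pi$, is \emph{expressible} if there
is one word in $\gamma_0,\dots,\gamma_{K-1}$ that equals it for all $L$ and
$\pi$. Products of expressible maps are expressible.

\begin{lem}\label{lem:express}
  Let $t$ be a term in which at most two registers occur.
  \begin{enumerate}[(1)]
  \item If $r_i$ does not occur in $t$, then $X_i(t)$ is expressible.
  \item If $P$ does not occur in $t$, then $C_\iota(t)$ is expressible.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) Choose $j,k$ so that $r_i,r_j,r_k$ are distinct and do not occur in $t$.
  We prove by induction on $t$ that $X_i(t)$, $X_j(t)$ and $X_k(t)$ are all
  expressible; by symmetry it suffices to treat $X_i(t)$ at each step. Changing
  $r_i,r_j,r_k$ does not change the value of any subterm of $t$.

  If $t$ is a symbol, then $X_i(t)$ is a gate. For sums we have
  $X_i(t_1+t_2)=X_i(t_1)X_i(t_2)$. Next,
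  \[X_i(Jt_1)=X_i(Jr_j)\,X_j(t_1)\,X_i(Jr_j)\,X_j(t_1),\]
  because the right-hand side restores $r_j$ and adds $Jr_j+J(r_j+t_1)=Jt_1$ to
  $r_i$. Finally put $U=X_i(r_jr_k)$, $Y=X_j(t_1)$ and $Z=X_k(t_2)$. The product
  $UYUZUYUZ$ restores $r_j$ and $r_k$, and adds to $r_i$ the sequence
  \[r_jr_k+(r_j+t_1)r_k+(r_j+t_1)(r_k+t_2)+r_j(r_k+t_2)=t_1t_2.\]
  It therefore equals $X_i(t_1t_2)$.

  (2) Choose a register $r_j$ that does not occur in $t$. The value of $t$
  depends neither on $r_j$ nor on $c$, and $\iota^2=1$. Therefore
  \[C_\iota(t)=C_\iota(r_j)\,X_j(t)\,C_\iota(r_j)\,X_j(t),\]
  and we apply (1).
\end{proof}

\subsection{Environments}
A \emph{block of type $(q,m,n)$} is the letter $q$ followed by a finite word
over $\{\xx,\yy,\oo\}$ that contains exactly $2^m$ letters $\xx$ and $2^n$
letters $\yy$. An environment has \emph{type $(q,m,n)$} if it is an infinite
concatenation of blocks of that type, not necessarily all equal. We number
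these blocks $0,1,2,\dots$. A block is \emph{outer} if its number is $0$ or $3$
modulo $4$, and \emph{inner} otherwise. The following fact will be used twice:
\begin{equation}\label{eq:odd}
  \text{every inner block is preceded by an odd number of outer blocks.}
\end{equation}

\begin{lem}\label{lem:env}
  There are terms $\kappa$, $\lambda$ and $\varepsilon'$ (for $\varepsilon\in E$),
  involving only the symbols $[\,\cdot\,]$, such that $\kappa\lambda=0$ in every
  environment, and such that the following hold whenever $e$ has type $(q,m,n)$.
  \begin{enumerate}[(1)]
  \item $\kappa$ is the indicator of the first positions of the outer blocks.
  \item If $q=q_\dagger$ then $\lambda=0$. Otherwise $\lambda$ is the indicator
    of the union $\Lambda$ of the inner blocks.
  \item If $q\ne q_\dagger$, then at each position of $\Lambda$ exactly one of
    the terms $\varepsilon'$ has value $1$. The corresponding letters
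    $\varepsilon$, read along $\Lambda$, form an environment $e'$ whose type is
    the configuration following $(q,m,n)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  For $f\in\F_2^\N$, the values of $Jf$ and $J(f\cdot Jf)$ at $p$ are the two
  lowest binary digits of the number of $1$'s in $f$ before $p$. So terms can
  count modulo $4$.

  Apply this to $\mu=\sum_{q\in Q}[q]$. The number modulo $4$ of the block
  containing a position is a Boolean function of $\mu$, $J\mu$ and
  $J(\mu\cdot J\mu)$. In particular there is a term $\omega$ that indicates the
  outer blocks. Put
  \[\kappa=\omega\mu,\qquad\lambda=(1+\omega)\bigl(1+J(\omega[q_\dagger])\bigr).\]
  Then $\kappa\lambda=0$, and (1) holds. By~\eqref{eq:odd}, at every position of
  an inner block we have
  \[J(\omega[\tilde q])=1\iff\tilde q=q,\qquad
    J(\omega[\xx])=1\iff m=0,\qquad J(\omega[\yy])=1\iff n=0,\]
  where $\tilde q$ ranges over $Q$. This proves (2). It also shows that, on
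  $\Lambda$, the data $q',\delta,\eta$ of the next step of $\mm$ are functions
  of the values of finitely many terms.

  Relabel the inner blocks as follows. The first letter of a block numbered
  $1$ modulo $4$ becomes $q'$, and that of a block numbered $2$ modulo $4$
  becomes $\oo$. A letter $\xx$ is kept if the number of earlier letters $\xx$
  in $e$ is divisible by $2^{1-\delta}\in\{1,2,4\}$, and otherwise becomes $\oo$.
  The letters $\yy$ are treated likewise, with $\eta$ in place of $\delta$. The
  letters $\oo$ are kept. The new letter is a function of the values of
  finitely many terms, and this defines the terms $\varepsilon'$.

  Two adjacent inner blocks contain $2^{m+1}$ consecutive occurrences of $\xx$.
  This number is divisible by $2^{1-\delta}$, since $m\ge1$ when $\delta=-1$. So
  exactly $2^{m+\delta}$ of them are kept, and similarly $2^{n+\eta}$ letters
  $\yy$ are kept. The two blocks thus become one block of type
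  $(q',m+\delta,n+\eta)$, which proves (3).
\end{proof}

For example, if $(q,0,1)$ is followed by $(q',1,1)$ and
$e=(q\xx\yy\yy)^\infty$, then each group of four blocks is treated as follows:
\[\begin{array}{c|cccc}
    e & q\,\xx\,\yy\,\yy & q\,\xx\,\yy\,\yy & q\,\xx\,\yy\,\yy & q\,\xx\,\yy\,\yy\\
    e' & & q'\xx\,\yy\,\oo & \oo\,\xx\,\yy\,\oo &
  \end{array}\]

\subsection{A word that simulates itself}\label{ss:self}
Call the positions where $\kappa=1$ the \emph{clocks}. The \emph{tick}
\[T=C_{\iota_0}(\kappa)\,C_{\iota_1}(\kappa)\]
adds $1$ to $c$ at every clock and changes nothing else. It is expressible by
Lemma~\ref{lem:express}. The clocks are read through the term
\[\varphi=J(\kappa P).\]

We attach to each gate $\gamma$ its \emph{lift} $\gamma^\uparrow$, as in the
following table.
\[\begin{array}{l|l}
    \gamma & \gamma^\uparrow\\ \hline
    X_i([\varepsilon]) & X_i(\lambda\varphi\,\varepsilon')\\
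    X_i(t)\text{ for }t=P,\ r_j\text{ or }r_jr_k & X_i(\lambda\varphi\,t)\\
    X_i(Jr_j) & X_i(\lambda\varphi\,J(\lambda r_j))\\
    C_\iota(r_i) & C_\iota(\lambda\varphi\,r_i)
  \end{array}\]

\begin{lem}\label{lem:lift}
  Every lift $\gamma^\uparrow$ is expressible. It changes nothing at the
  positions where $\lambda=0$. Suppose that $e$ has type $(q,m,n)$ with
  $q\neq q_\dagger$. If $\varphi=0$ throughout $\Lambda$, then $\gamma^\uparrow$
  changes nothing at all. If $\varphi=1$ throughout $\Lambda$, then it acts on
  the restrictions of $r_1,\dots,r_5,c$ to $\Lambda$ as $\gamma$ does in the
  environment $e'$.
\end{lem}
\begin{proof}
  In the first three rows of the table, expressibility follows from
  Lemma~\ref{lem:express}(1). For the last row, choose $j\ne i$ and put
  $U=C_\iota(\lambda r_j)$ and $V=X_j(\varphi r_i)$. Both are expressible by
  Lemma~\ref{lem:express}. Since $\kappa\lambda=0$, the map $U$ does not alter
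  any clock, and so does not alter $\varphi$. Hence $UVUV$ restores $r_j$, and
  applies $\iota$ at the positions where
  $\lambda r_j+\lambda(r_j+\varphi r_i)=\lambda\varphi r_i$ equals $1$. Thus
  $UVUV=\gamma^\uparrow$.

  The other claims are read off the table. Indeed, on $\Lambda$ the term
  $\varepsilon'$ is the indicator of $\varepsilon$ in $e'$, and $J(\lambda r_j)$
  is the partial sum of $r_j$ along $\Lambda$.
\end{proof}

We now define
\begin{equation}\label{eq:W}
  W=\gamma_0^\uparrow\,T\,\gamma_1^\uparrow\,T\cdots\gamma_{K-1}^\uparrow\,T.
\end{equation}
It is expressible. So there are an integer $N$ and indices $h(0),\dots,h(N-1)$
such that
\begin{equation}\label{eq:spelling}
  W=\gamma_{h(0)}\gamma_{h(1)}\cdots\gamma_{h(N-1)}\qquad\text{for all $L$ and $\pi$.}
\end{equation}
Appending the square of a gate if necessary, we assume $N\ge2$. Only now do we
choose the parameters:
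\begin{equation}\label{eq:program}
  L=KN,\qquad\pi(Kd+g)=1\iff g=h(d)\qquad(0\le d<N,\ 0\le g<K).
\end{equation}

No gate changes the environment. We write elements of $A^\N$ as pairs $(e,z)$,
with \emph{data} $z=(r_1,\dots,r_5,c)$.

\begin{prop}\label{prop:self}
  Let $e$ have type $(q,m,n)$, and let $z$ satisfy $c=0$ at all clocks. Write
  $(e,z)^{W^N}=(e,\tilde z)$. If $q=q_\dagger$, then $\tilde z=z$. Otherwise
  $\tilde z$ agrees with $z$ outside $\Lambda$, and
  \[(e',\tilde z|_\Lambda)=(e',z|_\Lambda)^W.\]
\end{prop}
\begin{proof}
  Expand $W^N$ by~\eqref{eq:W}; it contains $KN=L$ ticks. The data at positions
  with $\lambda=0$, which include the clocks, are changed only by ticks. So
  after $\nu$ ticks every clock shows $\nu$, and at the end these data are
  restored. This settles the case $q=q_\dagger$.

  Let $q\ne q_\dagger$. Each outer block contains one clock. By~\eqref{eq:odd},
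  after $\nu$ ticks we have $\varphi=\pi(\nu)$ throughout $\Lambda$. The lift
  performed after $\nu=Kd+g$ ticks is $\gamma_g^\uparrow$.
  By~\eqref{eq:program} and Lemma~\ref{lem:lift}, it does nothing if
  $g\ne h(d)$, and if $g=h(d)$ it acts on the data along $\Lambda$ as
  $\gamma_{h(d)}$ does in the environment $e'$. Ticks do not affect $\Lambda$.
  The total effect along $\Lambda$ is therefore that of
  $\gamma_{h(0)}\cdots\gamma_{h(N-1)}$, which is $W$ by~\eqref{eq:spelling}.
\end{proof}

\begin{prop}\label{prop:size}
  Let $e$ have type $(q,m,n)$. If the run of $\mm$ from $(q,m,n)$ halts after
  exactly $\tau$ steps, then the orbit of $(e,0)$ under $\langle W\rangle$ has
  $N^{\tau+1}$ elements. If the run does not halt, the orbit is infinite.
\end{prop}
\begin{proof}
  After $k$ applications of $W$, every clock shows $Kk$ modulo $KN$. So $W^k$
  can fix $(e,0)$ only if $N$ divides $k$. If $q=q_\dagger$, then $W^N$ fixes
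  $(e,0)$ by Proposition~\ref{prop:self}, and the orbit has $N$ elements.

  Let $q\neq q_\dagger$. Since $W^N$ restores the clocks,
  Proposition~\ref{prop:self} may be applied repeatedly. It shows that $W^{Nk}$
  fixes $(e,0)$ if and only if $W^k$ fixes $(e',0)$. Hence the orbit of $(e,0)$
  is finite if and only if that of $(e',0)$ is, and it is then $N$ times as
  large.

  The type of $e'$ is the next configuration, so the first claim follows by
  induction on $\tau$. If the run does not halt, the size of a finite orbit
  would be divisible by every power of $N$, which is impossible.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:orbit} and~\ref{thm:uniform}}
Given a transducer $\Phi\colon A\times S\to S\times A$ and $k,l\ge1$, filling
$k\times l$ rectangles with its squares defines a transducer
$A^k\times S^l\to S^l\times A^k$. Its states are the products of $l$ states of
$\Phi$, acting on sequences cut into pieces of length $k$. If $\Phi$ is
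bireversible, a rectangle can be filled in a unique way from any two adjacent
sides, so the new transducer is bireversible too.

Apply this to the transducer of Lemma~\ref{lem:birev}, with $k=2$ and $l=N$.
By~\eqref{eq:spelling}, the map $W$ becomes a single state $s$. Let $a$ and $b$
be the letters with environments $q_*\xx$ and $\yy\oo$ respectively, and with
zero data. Then $(ab^{2^n})^\infty$ is the sequence $(e,0)$ for an environment
$e$ of type $(q_*,0,n)$. By Proposition~\ref{prop:size}, its orbit under
$\langle s\rangle$ is finite if and only if the run from $(q_*,0,n)$ halts.
Theorem~\ref{thm:uniform} now follows from Proposition~\ref{prop:minsky}.

Grouping letters once more turns $ab^k$ into a single letter of a bireversible
transducer, computable from $k$. This proves Theorem~\ref{thm:orbit}.\qed

\subsection{Proof of Theorem~\ref{thm:lattice}}
Let $\Phi\colon A\times S\to S\times A$ be bireversible. For $u\in A^k$ and
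$w\in S^l$, the rectangle with inputs $u,w$ has outputs $w'\in S^l$ and
$u'=u^w\in A^k$, and it gives the relation $uw=w'u'$ in $\Gamma_\Phi$. By
uniqueness of the decomposition $\Gamma_\Phi=F_SF_A$, this is the only way to
write $uw$ in that form.

\begin{lem}\label{lem:torus}
  For a non-empty word $u\in A^*$ and $s\in S$, the following are equivalent:
  \begin{enumerate}[(1)]
  \item the orbit of $u^\infty$ under $\langle s\rangle$ is finite;
  \item $u^ks^l=s^lu^k$ in $\Gamma_\Phi$ for some $k,l\ge1$;
  \item $u^ks^l=s^{l'}u^{k'}$ in $\Gamma_\Phi$ for some $k,l,k',l'\ge1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Assume (1), and let $s^l$ fix $u^\infty$ with $l\ge1$. By reversibility,
  reading $u$ permutes the finite set $S^l$. So for some $k\ge1$, reading $u^k$
  brings the word $s^l$ back to itself. The output is a prefix of $u^\infty$, so
  it is $u^k$. This gives (2).

  Clearly (2) implies (3). If (3) holds, then the rectangle with inputs
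  $u^k,s^l$ has outputs $s^{l'},u^{k'}$. Comparing lengths gives $k'=k$ and
  $l'=l$. Repeating this rectangle shows that $s^l$ fixes $u^\infty$, which is
  (1).
\end{proof}

Take $\Gamma=\Gamma_\Phi$ for the transducer of Theorem~\ref{thm:uniform}. The
first claim of Theorem~\ref{thm:lattice} is then the equivalence of (1) and (2)
for $u=ab^k$. For the second, put $v=us$ and $c=usu^{-1}s^{-1}$. We have
\[u^{1+i_1}s^{1+i_2}u^{-1-i_3}s^{-1-i_4}
  =u^{i_1}\,(vsv^{-1})^{i_2}\,(vu^{-1}v^{-1})^{i_3}\,(cs^{-1}c^{-1})^{i_4}\,c.\]
So (3) holds if and only if the knapsack equation with
$(g_1,g_2,g_3,g_4)=(u,\,vsv^{-1},\,vu^{-1}v^{-1},\,cs^{-1}c^{-1})$ and
$g=c^{-1}$ has a solution in $\N^4$.\qed

\section{Reversible transducers}
The \emph{Moore diagram} of a transducer $\Phi$ has the states as vertices, and
an edge $s\to s'$ with input label $a$ and output label $a'$ for each equality
$\Phi(a,s)=(s',a')$. The transducer is reversible if and only if every letter
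is the input label of exactly one edge entering each vertex.

\subsection{Strongly connected transducers}
We first adjust the in-degrees by means of a Perron eigenvector; such weights
are familiar from the road colouring problem~\cite{friedman}.

\begin{prop}\label{prop:factor}
  Let $s$ be a state of a transducer over an alphabet $B$ whose Moore diagram is
  strongly connected. Then one can compute states $\alpha,\beta$ of reversible
  transducers over $B$ such that $s=\alpha^{-1}\beta$ on $B^*$.
\end{prop}
\begin{proof}
  Put $d=\#B$, and let $M_{t,t'}$ be the number of edges from $t$ to $t'$. The
  matrix $M$ is irreducible, and all its rows sum to $d$. By the
  Perron--Frobenius theorem, there are positive integers $m_t$ with
  \[\sum_t m_tM_{t,t'}=d\,m_{t'}\qquad\text{for all }t'.\]
  Replace each vertex $t$ by $m_t$ copies, and give each copy the $d$ labelled
  edges that left $t$. In all, $d\,m_{t'}$ edges must end at a copy of $t'$; send
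  $d$ of them to each copy. In the resulting diagram $\Delta$, every vertex has
  in-degree and out-degree $d$, and every copy of $s$ acts on $B^*$ as $s$ does.
  Fix such a copy $\tilde s$.

  By K\H{o}nig's theorem, a $d$-regular bipartite multigraph is a union of $d$
  disjoint perfect matchings. Apply it to the bipartite graph that joins the
  source of each edge of $\Delta$ to its target. We obtain a colouring of the
  edges by $B$ in which every vertex has exactly one incoming and one outgoing
  edge of each colour.

  Define two transducers on the graph $\Delta$. Both read the colour of an edge.
  The first writes its old input label, and the second its old output label.
  Each state of either transducer permutes $B$, because the edges leaving a
  vertex have distinct colours, distinct input labels and distinct output
  labels. Both are reversible, by the choice of the colouring.

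  Let $\alpha$ and $\beta$ be the state $\tilde s$ in the first and in the second
  transducer. A word $v\in B^*$ is the sequence of colours of a unique path from
  $\tilde s$. That path has input label $v^\alpha$ and output label $v^\beta$.
  Therefore $(v^\alpha)^s=v^\beta$, that is, $\alpha s=\beta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:embed}}
Let $B=A\sqcup\{\$\}$, and let $g\in\langle\Phi\rangle$ act on $B^*$ by
\[(u_0\,\$\,u_1\,\$\cdots\$\,u_k)^{\hat g}=u_0^g\,\$\,u_1^g\,\$\cdots\$\,u_k^g
  \qquad(u_0,\dots,u_k\in A^*).\]
The map $g\mapsto\hat g$ is a homomorphism. It is injective, because $\hat g$
restricts to $g$ on $A^*$.

For $s\in S$, take the part of the Moore diagram of $\Phi$ that is reachable
from $s$, and add an edge labelled $(\$,\$)$ from each of its vertices to $s$.
This diagram is strongly connected, and its state $s$ acts as $\hat s$.
Proposition~\ref{prop:factor} gives $\hat s=\alpha_s^{-1}\beta_s$. Let $\Psi$ be
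the disjoint union of the $2\#S$ reversible transducers so obtained.\qed

Embeddings preserve orders, and this one is effective. So
Corollary~\ref{cor:order} follows from two results of~\cite{bm}: finiteness of
the order of a state is undecidable (Theorem~B there), and some automata group
has states $s,t$ for which $\{n\mid st^n\text{ has finite order}\}$ is not
recursive (Theorem~B$''$ there).

\section{Outlook}\label{sec:outlook}
Of the order and orbit problems for reversible and bireversible transducers, we
have shown three to be undecidable. The first question below is the fourth.

\begin{list}{}{\leftmargin=0mm\itemsep=1ex}
\item\textbf{Orders in bireversible groups.} Is the order problem solvable in
  the group of a bireversible transducer? Our word $W$ is under control only on
  sequences whose clocks agree. On other sequences, different intervals execute
  different parts of the program, and we have no bound on their orbits.
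  Theorem~\ref{thm:embed} does not help: the states $\alpha_s,\beta_s$ are
  generally not bireversible.
\item\textbf{Small complexes.} The transducer of Theorem~\ref{thm:uniform} is
  built from two-state and one-state pieces, but its alphabet is large. Are
  anti-tori recognizable when the alphabet has two letters?
\item\textbf{Subgroups.} Every automata group embeds in the group of a
  reversible transducer. Which ones embed in the group of a bireversible
  transducer? In particular, does the Grigorchuk group?
\end{list}

\begin{thebibliography}{99}
\bibitem{bm} L. Bartholdi and I. Mitrofanov, \emph{The word and order problems
  for self-similar and automata groups}, Groups Geom. Dyn. \textbf{14} (2020),
  705--728. Numbering follows the version of October 2017, arXiv:1710.10109.
\bibitem{benor-cleve} M. Ben-Or and R. Cleve, \emph{Computing algebraic formulas
  using a constant number of registers}, SIAM J. Comput. \textbf{21} (1992), 54--58.
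\bibitem{bondarenko-kivva} I. Bondarenko and B. Kivva, \emph{Automaton groups
  and complete square complexes}, Groups Geom. Dyn. \textbf{16} (2022), 305--332.
\bibitem{caprace-vast} P.-E. Caprace and J. Vast, \emph{Fractal anti-tori},
  arXiv:2606.03616 (2026).
\bibitem{drs} B. Durand, A. Romashchenko and A. Shen, \emph{Fixed-point tile
  sets and their applications}, J. Comput. System Sci. \textbf{78} (2012), 731--764.
\bibitem{friedman} J. Friedman, \emph{On the road coloring problem}, Proc. Amer.
  Math. Soc. \textbf{110} (1990), 1133--1135.
\bibitem{gacs} P. G\'acs, \emph{Reliable cellular automata with
  self-organization}, J. Statist. Phys. \textbf{103} (2001), 45--267.
\bibitem{gillibert} P. Gillibert, \emph{An automaton group with undecidable
  order and Engel problems}, J. Algebra \textbf{497} (2018), 363--392.
\bibitem{glasner-mozes} Y. Glasner and S. Mozes, \emph{Automata and square
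  complexes}, Geom. Dedicata \textbf{111} (2005), 43--64.
\bibitem{gkp} T. Godin, I. Klimann and M. Picantin, \emph{On torsion-free
  semigroups generated by invertible reversible Mealy automata}, LATA 2015,
  Lecture Notes in Comput. Sci. \textbf{8977}, 328--339.
\bibitem{kari-papasoglu} J. Kari and P. Papasoglu, \emph{Deterministic aperiodic
  tile sets}, Geom. Funct. Anal. \textbf{9} (1999), 353--369.
\bibitem{lohrey-zetzsche} M. Lohrey and G. Zetzsche, \emph{Knapsack in graph
  groups}, Theory Comput. Syst. \textbf{62} (2018), 192--246.
\bibitem{lukkarila} V. Lukkarila, \emph{The 4-way deterministic tiling problem
  is undecidable}, Theoret. Comput. Sci. \textbf{410} (2009), 1516--1533.
\bibitem{mns} O. Macedo\'nska, V. Nekrashevych and V. Sushchansky,
  \emph{Commensurators of groups and reversible automata}, Dopov. Nats. Akad.
  Nauk Ukr. (2000), no.~12, 36--39.
\bibitem{minsky} M. Minsky, \emph{Recursive unsolvability of Post's problem of
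  ``tag'' and other topics in theory of Turing machines}, Ann. of Math. (2)
  \textbf{74} (1961), 437--455.
\bibitem{mnu} A. Myasnikov, A. Nikolaev and A. Ushakov, \emph{Knapsack problems
  in groups}, Math. Comp. \textbf{84} (2015), 987--1016.
\bibitem{niblo-reeves} G. Niblo and L. Reeves, \emph{The geometry of cube
  complexes and the complexity of their fundamental groups}, Topology
  \textbf{37} (1998), 621--633.
\bibitem{rattaggi} D. Rattaggi, \emph{Anti-tori in square complex groups}, Geom.
  Dedicata \textbf{114} (2005), 189--207.
\bibitem{wise} D. Wise, \emph{Complete square complexes}, Comment. Math. Helv.
  \textbf{82} (2007), 683--724.
\end{thebibliography}

\end{document}
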